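\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rk}[theo]{Remark}
\newtheorem{exa}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\cE}{\check{\mathcal E}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\capa}{cap}

\begin{document}
\title{On the Mosco convergence of traces of Dirichlet forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when Mosco convergence of regular Dirichlet forms is inherited by their traces.
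For uniformly comparable forms and a finite measure, the approximating traces always converge.
If the limit form is irreducible, then the traces themselves converge along every such sequence if and only if the limit has no killing part or satisfies an explicit capacitary condition.
We give corresponding characterizations for sequences which are only bounded from below and for sequences without comparability.
For infinite measures we identify the one additional condition that is needed, and we show that it is automatic for uniformly comparable local forms.
\end{abstract}

\textbf{MSC 2020:} 31C25, 47A07, 49J45, 60J46.

\textbf{Keywords:} Dirichlet forms, traces, Mosco convergence, killing measure, capacity

\section{Introduction}

This paper concerns the behaviour of traces of Dirichlet forms under Mosco convergence.
Let $\E^n$ and $\E$ be regular Dirichlet forms in $L^2(X,m)$ with domains $\D^n$ and $\D$, and let $\mu$ be a Radon measure which vanishes on sets of capacity zero.
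The trace $\cE$ is the form in $L^2(X,\mu)$ which belongs to the time-changed process.
It is the limit, as $\lambda\downarrow0$, of the \emph{approximating traces} $\cE_\lambda$, that is, of the traces of $\E_\lambda:=\E+\lambda\|\cdot\|^2$.
The question is whether $\E^n\to\E$ implies $\cE^n\to\cE$, both in the sense of Mosco.

Our starting point is a theorem of BelHadjAli, BenAmor, Seifert and Thabet \cite[Theorem 6.1]{BBST}.
With $G^n_\beta$ and $G_\beta$ denoting the resolvents in $L^2(X,m)$, its hypotheses are
\begin{align}
&\D^n=\D\quad\text{and}\quad c^{-1}\E\le\E^n\le c\,\E\quad\text{for some $c\ge1$ and all }n,\tag{A.1}\label{A1}\\
&(\D,\E_1)\ni u\mapsto u\in L^2(X,\mu)\quad\text{is bounded},\tag{A.2}\label{A2}\\
&G^n_1u\to G_1u\quad\text{in }L^2(X,\mu)\quad\text{for all }u\in L^2(X,m).\tag{A.3}\label{A3}
\end{align}
It asserts that $\E^n\to\E$ then implies $\cE^n_\lambda\to\cE_\lambda$ for $\lambda>0$, and hence $\cE^{n_j}_{\lambda_j}\to\cE$ along suitable diagonal sequences.
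The convergence of the traces $\cE^n$ is left open.

We show that the traces need not converge under these hypotheses, and we find the limit forms for which they do.
Let $\E$ be irreducible with killing measure $k$, and suppose first that $\mu\neq0$ is finite.
Then \eqref{A2}, \eqref{A3} and the upper bound in \eqref{A1} are superfluous for $\lambda>0$.
For $\lambda=0$ our main result, Theorem \ref{main}, says that $\cE^n\to\cE$ holds
\begin{itemize}
\item for all sequences with \eqref{A1} if and only if $k=0$ or sets of bounded capacity have bounded measure up to sets of small capacity;
\item for all sequences with $\E\le c\,\E^n$ if and only if $k=0$ or sets of bounded capacity have bounded measure;
\item for all sequences with a weak compatibility property, which is automatic for $\mu\ll m$, if and only if $\E$ is recurrent or $m(X)<\infty$.
\end{itemize}
If $\mu$ is infinite, a weak form of \eqref{A3} is necessary and sufficient for the convergence of the approximating traces, and under this condition the first two characterizations persist.
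If the forms $\E^n$ are local, or if $\E$ is strongly local, then \eqref{A1} alone gives convergence for every $\mu$ and every $\lambda\ge0$.

The method uses the order structure of Dirichlet forms.
Positivity of the resolvents reduces the problem to a single scalar inequality.
Under the lower bound in \eqref{A1}, this inequality can fail only if $G^n_\beta$ carries mass to infinity, and for large $\beta$ this mass is controlled by $k$.
In the opposite direction, we replace a part of the killing by jumps into sets of large measure.
In $L^2(X,m)$ such jumps look like killing in the limit, but after a time change the process returns from them.

Traces of Dirichlet forms are treated in \cite[Section 6.2]{FOT}.
BenAmor and Moussa \cite[Theorem 3.5]{BM} proved that Mosco convergence passes to the traces on a common invariant set.
For elliptic operators, the continuous dependence of Dirichlet-to-Neumann and Neumann-to-Dirichlet maps on the coefficients is studied in \cite{AEKS,EGW,Rondi}.
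Convergence of time-changed processes is known for resistance forms \cite{CHK}, for Gaussian multiplicative chaos \cite{Ooi} and for random walk approximations of Brownian motion \cite{CY}.
These three papers treat special classes of forms; on the other hand, they let the measures vary and prove convergence on path space, which we do not.
Suzuki and Uemura \cite{SU} showed that Mosco convergence preserves neither recurrence nor conservativeness.

Section \ref{sec:res} collects properties of the resolvents of traces.
The approximating traces are the subject of Section \ref{sec:approx}, and Section \ref{sec:traces} contains the main theorem.
In Section \ref{sec:special} we treat two situations in which \eqref{A1} suffices for all measures.
Examples and counter-examples follow in Section \ref{sec:ex}.

\section{Traces of Dirichlet forms and their resolvents}
\label{sec:res}

Throughout, $X$ is a locally compact separable metric space, $m$ is a Radon measure with full support, and $\E$ is a regular Dirichlet form in the real space $L^2(m)$ with domain $\D$.
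We write $\E[u]:=\E(u,u)$, and we always use quasi-continuous representatives.
Put $\calC:=\D\cap C_c(X)$ and $\calC_{01}:=\{u\in\calC:\ 0\le u\le1\}$.
A \emph{cut-off function} for a compact set $K$ is an element of $\calC_{01}$ which equals $1$ near $K$.

A Radon measure is \emph{admissible} if it charges no set of capacity zero.
Let $\mu$ be admissible.
Norm and scalar product carry no index in $L^2(m)$ and the index $\mu$ in $L^2(\mu)$.
We set
\[
\D_\mu:=\D\cap L^2(\mu),\qquad Q_\lambda:=\E_\lambda+\|\cdot\|_\mu^2,\qquad Q:=Q_0 .
\]

The following facts from \cite[Sections 1.4, 2.1 and 6.1]{FOT} are used freely.
Normal contractions operate on $\E$, so that $\E(u^+,u^-)\le0$ and
\begin{equation}\label{lattice}
\E[u\wedge v]+\E[u\vee v]\le\E[u]+\E[v].
\end{equation}
Bounded $u,v\in\D$ satisfy $\E[uv]^{1/2}\le\|u\|_\infty\E[v]^{1/2}+\|v\|_\infty\E[u]^{1/2}$.
Every $\E_1$-convergent sequence has a q.e.\ convergent subsequence.
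The space $(\D_\mu,Q_1)$ is complete and contains $\calC$ as a dense subspace.

The Beurling--Deny formula \cite[Sections 3.2 and 4.5]{FOT} reads
\begin{equation}\label{BD}
\E[u]=\E^{(c)}[u]+\iint(u(x)-u(y))^2\,j(dx,dy)+\int u^2\,dk\qquad(u\in\calC).
\end{equation}
Here $\E^{(c)}$ is strongly local, the jump measure $j$ is symmetric, and the killing measure $k$ is admissible.
The form is \emph{local} if $j=0$ and \emph{strongly local} if also $k=0$.
If $\phi\in\calC_{01}$ and $\chi$ is a cut-off function for $\supp\phi$, then $\E(\chi,\phi)=\int\phi\,dk+2\iint\phi(x)(1-\chi(y))\,j(dx,dy)$.
Letting $\chi\uparrow1$ gives
\begin{equation}\label{kill}
\inf_\chi\E(\chi,\phi)=\int\phi\,dk .
\end{equation}
We also need an inequality of Stollmann and Voigt \cite[Theorem 3.1]{SV}.
Let $\alpha>0$ and let $\sigma$ be an admissible measure with a bounded $\alpha$-potential $v\in\D$, i.e.\ $\E_\alpha(v,w)=\int w\,d\sigma$ for $w\in\calC$.
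Then
\begin{equation}\label{SV}
\int u^2\,d\sigma\le\|v\|_\infty\,\E_\alpha[u]\qquad(u\in\D).
\end{equation}

By \cite[Theorems 2.1 and 2.4]{BBST}, the approximating traces are the closed forms in $L^2(\mu)$ given by
\begin{equation}\label{DP}
\cE_\lambda[\psi]=\inf\{\E_\lambda[u]:\ u\in\D_\mu,\ u=\psi\ \mu\text{-a.e.}\}\qquad(\lambda>0),
\end{equation}
and they converge in the strong resolvent sense, as $\lambda\downarrow0$, to the trace $\cE$.
Deviating from \cite{BBST}, we put $\cE_0:=\cE$.
For $\lambda\ge0$ let $R_\lambda:=(\check H_\lambda+1)^{-1}$, where $\check H_\lambda$ is the operator associated with $\cE_\lambda$.
Given $f\in L^2(\mu)$, define
\[
F_\lambda(u):=2(f,u)_\mu-Q_\lambda[u]=\|f\|_\mu^2-\E_\lambda[u]-\|u-f\|_\mu^2\qquad(u\in\D_\mu).
\]
For $\lambda>0$ this functional has a unique maximizer $h_\lambda$, which is characterized by
\begin{equation}\label{EL}
Q_\lambda(h_\lambda,v)=(f,v)_\mu\qquad(v\in\D_\mu).
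\end{equation}

\begin{lem}\label{res}
{\rm(a)} We have $R_\lambda f=h_\lambda$ for $\lambda>0$ and $(R_\lambda f,f)_\mu=\sup F_\lambda$ for $\lambda\ge0$. Moreover,
\begin{equation}\label{almost}
|(f,v)_\mu-Q(u,v)|^2\le Q[v]\,\bigl(\sup F_0-F_0(u)\bigr)\qquad(u,v\in\D_\mu).
\end{equation}

{\rm(b)} If $f\ge0$ and $0<\lambda\le\lambda'$, then $h_\lambda\ge h_{\lambda'}\ge0$. If $f\le1$, then $h_\lambda\le1$.

{\rm(c)} Let $\E$ be irreducible, $f\ge0$, $f\ne0$ and $\lambda>0$.
Then $h_\lambda>0$ q.e., and $\phi\wedge Lh_\lambda\to\phi$ in $\D_\mu$ as $L\to\infty$ whenever $0\le\phi\in\D_\mu$.
\end{lem}

\begin{proof}
(a) The functional $\psi\mapsto2(f,\psi)_\mu-\cE_\lambda[\psi]-\|\psi\|_\mu^2$ has the unique maximizer $R_\lambda f$ and the maximum $(R_\lambda f,f)_\mu$.
Together with \eqref{DP} this settles the case $\lambda>0$.
Hence $(R_0f,f)_\mu=\sup_{\lambda>0}\sup F_\lambda=\sup F_0$.
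Expanding $F_0(u+tv)\le\sup F_0$ in $t\in\R$ gives \eqref{almost}.

(b) The bounds $h_\lambda\ge0$ and $h_\lambda\le1$ hold because the corresponding truncations do not decrease $F_\lambda$.
For $w:=h_\lambda-h_{\lambda'}$ we get from \eqref{EL} that
$0\le(\lambda'-\lambda)(h_{\lambda'},w^-)=Q_\lambda(w,w^-)\le-Q_\lambda[w^-]$.
Thus $w^-=0$.

(c) Put $Y:=\{h_\lambda>0\}$, $\phi_L:=\phi\wedge Lh_\lambda$ and $w:=\phi-Lh_\lambda$. Then
\[
Q_\lambda(\phi_L,\phi-\phi_L)=L(f,w^+)_\mu-Q_\lambda(w^-,w^+)\ge0 ,
\]
so $Q_\lambda[\phi_L]\le Q_\lambda[\phi]$.
As $\phi_L\to1_Y\phi$ q.e., Mazur's lemma shows that $1_Y\phi$ is a quasi-continuous element of $\D_\mu$ and is the weak limit of $\phi_L$.
In particular $Q_\lambda(1_Y\phi,1_{X\setminus Y}\phi)\ge0$.
So on nonnegative functions the bilinear form $b(\phi,\psi):=\E(1_Y\phi,1_{X\setminus Y}\psi)$ satisfies $b(\phi,\phi)\ge0$ as well as $b(\phi,\psi)\le0$.
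Expanding $b(\phi+\psi,\phi+\psi)$ yields $b=0$.
Hence $\E[u]=\E[1_Yu]+\E[1_{X\setminus Y}u]$ on $\D_\mu$, and by density on $\D$.
This means that $Y$ is invariant \cite[Theorem 1.6.1]{FOT}.
Since $h_\lambda\ne0$, we get $m(X\setminus Y)=0$.
By quasi-continuity $1_Y\phi=\phi$ q.e.\ for every $\phi$, so $h_\lambda>0$ q.e.
The convergence $\phi_L\to\phi$ is strong because $Q_\lambda[\phi_L]\le Q_\lambda[\phi]$.
\end{proof}

\begin{lem}\label{weak}
{\rm(a)} Let $(u_n)$ be bounded in $\D$ and in $L^\infty(m)$, and let $u_n\to u$ weakly in $L^2(m)$.
Then $\int gu_n\,d\mu\to\int gu\,d\mu$ for all $g\in L^1(\mu)$.

{\rm(b)} Let $0\le f\in L^1(\mu)$. The number
\[
\inf\Bigl\{\E[\chi]+\int f(1-\chi)\,d\mu:\ \chi\in\D,\ 0\le\chi\le1\Bigr\}
\]
is zero if $\E$ is recurrent. It is positive if $\E$ is transient and $f\ne0$.
\end{lem}

\begin{proof}
(a) We may assume that the integrals converge.
Since $u_n\to u$ weakly in $\D$, suitable convex combinations of the tails of $(u_n)$ converge to $u$ in $\D$ and q.e.
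Dominated convergence identifies the limit.

(b) Suppose that $0\le\chi_n\le1$, that $\E[\chi_n]\to0$, and that $\chi_n$ tends $m$-a.e.\ to a constant $t$.
Applying (a) to the products of $\chi_n$ with cut-off functions, we get $\int f\chi_n\,d\mu\to t\int f\,d\mu$.
Recurrence is equivalent to the existence of such a sequence with $t=1$ \cite[Theorem 1.6.3]{FOT}.
In the transient case there is $g>0$ with $\int|u|g\,dm\le\E[u]^{1/2}$ on $\D$ \cite[Theorem 1.5.1]{FOT}.
Then $\E[\chi_n]\to0$ forces $\chi_n\to0$ $m$-a.e.\ along a subsequence.
\end{proof}

\section{Convergence of approximating traces}
\label{sec:approx}

From now on $(\E^n)$ denotes a sequence of regular Dirichlet forms in $L^2(m)$ which Mosco-converges to $\E$, and $\mu$ is admissible for all of these forms.
An upper index $n$ marks the objects which belong to $\E^n$, and elements of $\D^n$ are taken $\E^n$-quasi-continuous.
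With the value $+\infty$ outside the domains, Mosco convergence $\E^n\to\E$ means:
\begin{enumerate}
\item[(M1)] $\E[u]\le\liminf\E^n[u_n]$ whenever $u_n\to u$ weakly;
\item[(M2)] every $u\in\D$ has a \emph{recovery sequence}, i.e.\ a sequence $u_n\to u$ in norm with $\E^n[u_n]\to\E[u]$.
\end{enumerate}
It is equivalent to strong resolvent convergence \cite[Theorem 2.4.1]{Mosco}.
If $0\le u\le L$, then by regularity and truncation there is a recovery sequence with $u_n\in\calC^n$ and $0\le u_n\le L$.

No comparability is assumed in this section. Instead we consider two conditions.
\begin{enumerate}
\item[(T.1)] If, along a subsequence, $u_n\in\D^n$, $\sup_n(\E^n[u_n]+\|u_n\|_\infty)<\infty$ and $u_n\to u$ weakly in $L^2(m)$, then $\int gu_n\,d\mu\to\int gu\,d\mu$ for all $g\in L^1(\mu)$.
\item[(T.2)] Every $u\in\D_\mu$ has a recovery sequence which converges to $u$ in $L^2(\mu)$.
\end{enumerate}
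By (M1) and the parallelogram law, a sum of recovery sequences is a recovery sequence.
Together with a diagonal argument this shows that the functions $u$ with the property in (T.2) form a closed subspace of $\D_\mu$.

\begin{theo}\label{approx}
{\rm(a)} If {\rm(T.1)} and {\rm(T.2)} hold, then $\cE^n_\lambda\to\cE_\lambda$ for all $\lambda>0$.

{\rm(b)} Let $\E$ be irreducible and assume {\rm(T.1)}. If $\cE^n_\lambda\to\cE_\lambda$ for one $\lambda>0$, then {\rm(T.2)} holds.

{\rm(c)} The approximating traces with respect to $m+\mu$ converge if and only if both {\rm(T.1)} and {\rm(T.2)} hold.
\end{theo}

The proof needs a strong version of (T.1).

\begin{lem}\label{strong}
Assume {\rm(T.1)}. Let $\sup_n(\E^n[u_n]+\|u_n\|_\infty)<\infty$ and $u_n\to u$ in $L^2(m)$.
Then $\int_B(u_n-u)^2\,d\mu\to0$ whenever $\mu(B)<\infty$.
\end{lem}

\begin{proof}
Apply (T.1) to $(u_n^2)$ with $g=1_B$ and to $(u_n)$ with $g=1_Bu$.
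\end{proof}

\begin{proof}[Proof of Theorem \ref{approx}]
Let $\lambda>0$ and $f\in L^1(\mu)$ with $0\le f\le1$. We claim that
\begin{equation}\label{claim}
\liminf_{n\to\infty}\max F^n_\lambda\ge\max F_\lambda
\end{equation}
implies that $(h^n_\lambda)$ is a recovery sequence for $h_\lambda$ which converges to $h_\lambda$ in $L^2(\mu)$.

Indeed, $0\le h^n_\lambda\le1$ and $Q^n_\lambda[h^n_\lambda]=(f,h^n_\lambda)_\mu\le\int f\,d\mu$.
Let a subsequence converge weakly in $L^2(m)$ to $u$.
By (T.1) it converges to $u$ weakly in $L^2(\mu)$ as well.
Now (M1) and \eqref{claim} give $F_\lambda(u)\ge\max F_\lambda$, so $u=h_\lambda$.
Consequently $Q^n_\lambda[h^n_\lambda]\to(f,h_\lambda)_\mu=Q_\lambda[h_\lambda]$.
Each of the three summands of $Q^n_\lambda[h^n_\lambda]$ satisfies the $\liminf$ inequality, so each of them converges. This proves the claim.

(a) Condition (T.2) implies \eqref{claim}. Thus $R^n_\lambda f\to R_\lambda f$ for a total set of functions $f$.

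(b) We may assume $\mu\neq0$ and choose $f>0$.
By Lemma \ref{res}(a) we have \eqref{claim}.
Let $\phi\in\D_\mu$ with $0\le\phi\le Lh_\lambda$, take a recovery sequence $\phi_n\ge0$ and put $\psi_n:=\phi_n\wedge Lh^n_\lambda$.
Since $\phi_n\vee Lh^n_\lambda\to Lh_\lambda$ in $L^2(m)$, it follows from \eqref{lattice} and (M1) that $(\psi_n)$ is a recovery sequence for $\phi$.
It converges in $L^2(\mu)$ by Lemma \ref{strong} and the bound $0\le\psi_n\le Lh^n_\lambda$.
By Lemma \ref{res}(c), such functions $\phi$ are total in $\D_\mu$.

(c) Both conditions pass from $\mu$ to $m+\mu$, so they are sufficient by (a).
Conversely, the approximating trace with respect to $m+\mu$ is just $\E_\lambda$ with domain $\D_\mu$.
Hence (M2) in $L^2(m+\mu)$ gives (T.2).
Let $(u_n)$ be as in (T.1). It is enough to consider $g\in C_c(X)$.
Take a cut-off function $\chi$ for $\supp g$ and, by (T.2), a recovery sequence $0\le\chi_n\le1$ which converges in $L^2(\mu)$.
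The products $\chi_nu_n$ have bounded energy and are bounded in $L^2(m+\mu)$.
By (M1) in that space, each weak limit point belongs to $\D_\mu$.
It equals $\chi u$ $m$-a.e., hence q.e.
Therefore $\int gu_n\,d\mu=\int g\chi_nu_n\,d\mu+o(1)\to\int gu\,d\mu$.
\end{proof}

\begin{prop}\label{auto}
{\rm(a)} Let $\mu$ be admissible for a regular Dirichlet form $\calF$ in $L^2(m)$ such that $\D^n\subseteq\dom\calF$ and $\calF\le c\,\E^n_1$ for all $n$.
Then {\rm(T.1)} holds. In particular, {\rm(T.1)} holds if $\mu\ll m$, or if
\begin{equation}\label{L}
\D^n\subseteq\D\quad\text{and}\quad\E\le c\,\E^n\quad\text{for some $c\ge1$ and all }n.\tag{L}
\end{equation}

{\rm(b)} If $\mu$ is finite, then {\rm(T.1)} implies {\rm(T.2)}.

{\rm(c)} Conditions \eqref{A2} and \eqref{A3} together imply {\rm(T.2)}.
\end{prop}

\begin{proof}
(a) By (M2) and lower semicontinuity we also have $\calF\le c\,\E_1$.
So the $1$-capacity of $\calF$ is at most $c+1$ times that of $\E^n$ or $\E$, and all representatives involved are $\calF$-quasi-continuous.
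Now apply Lemma \ref{weak}(a) to $\calF$.
The two special cases are $\calF=0$ and $\calF=\E$.

(b) Apply Lemma \ref{strong} with $B=X$ to bounded recovery sequences for the elements of $\calC_{01}$.

(c) The sequence $(G^n_1u)$ is a recovery sequence for $G_1u$, and by \eqref{A2} the range of $G_1$ is dense in $\D_\mu$.
\end{proof}

Thus Theorem \ref{approx}(a) contains \cite[Theorem 6.1(a)]{BBST}.
For finite $\mu$, the lower bound \eqref{L} is all that it needs.

\section{Convergence of traces}
\label{sec:traces}

For a relatively compact Borel set $A$ define
\begin{align*}
\capa(A)&:=\inf\{\E[u]:\ u\in\D,\ u\ge1\ m\text{-a.e.\ on }A\},\\
\capa_\mu(A)&:=\inf\{Q[u]:\ u\in\D_\mu,\ u\ge1\ m\text{-a.e.\ on }A\}.
\end{align*}
In both infima we may require $0\le u\le1$.
The following conditions refer to such sets, and they involve only $\E$, $m$ and $\mu$.
\begin{enumerate}
\item[(C.1)] For all $M,\eps>0$ there is $C$ such that every $A$ with $\capa_\mu(A)<M$ has a Borel subset $B$ with $m(B)\le C$ and $\capa(A\setminus B)<\eps$.
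\item[(C.2)] For all $M>0$ we have $\sup\{m(A):\ \capa_\mu(A)<M\}<\infty$.
\end{enumerate}
Clearly (C.2) implies (C.1).
Condition (C.2) holds if $m(X)<\infty$ or if $\|u\|^2_{L^p(m)}\le C\,\E[u]$ on $\D$ for some $p<\infty$.
If $\mu$ is finite, then $\capa\le\capa_\mu\le\capa+\mu(X)$, so that $\capa_\mu$ can be replaced by $\capa$ in both conditions.

\begin{theo}\label{main}
Let $\E$ be irreducible with killing measure $k$, and let $\mu\ne0$ be finite and admissible.

{\rm(a)} We have $\cE^n\to\cE$ for every sequence $\E^n\to\E$ with \eqref{A1} if and only if $k=0$ or {\rm(C.1)} holds.

{\rm(b)} We have $\cE^n\to\cE$ for every sequence $\E^n\to\E$ with \eqref{L} if and only if $k=0$ or {\rm(C.2)} holds.

{\rm(c)} We have $\cE^n\to\cE$ for every sequence $\E^n\to\E$ with {\rm(T.1)} if and only if $\E$ is recurrent or $m(X)<\infty$.

Assertions {\rm(a)} and {\rm(b)} remain true for infinite $\mu$ if the sequences are also required to satisfy {\rm(T.2)}.
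\end{theo}

The proof rests on two lemmas and three propositions.
In them, $\E$ is irreducible and $\mu$ is finite only where this is stated.
We fix $f\in L^1(\mu)$ with $0<f\le1$ and put
\[
\Phi:=(R_0f,f)_\mu=\sup F_0,\qquad\Phi^n:=(R^n_0f,f)_\mu=\sup F^n_0 .
\]
By density and truncation, the suprema may be taken over $\calC_{01}$ and $\calC^n_{01}$.

\begin{lem}\label{scalar}
Assume {\rm(T.1)} and {\rm(T.2)}. Then $\cE^n\to\cE$ if and only if $\limsup\Phi^n\le\Phi$.
\end{lem}

\begin{proof}
Necessity is clear.
By Lemma \ref{res}, the operator $S^n_\lambda:=R^n_0-R^n_\lambda$ preserves positivity and satisfies $0\le S^n_\lambda\le1$ in the sense of forms.
For $|g|\le f$ we obtain $\|S^n_\lambda g\|_\mu^2\le(S^n_\lambda g,g)_\mu\le(S^n_\lambda f,f)_\mu$.
If $\limsup\Phi^n\le\Phi$, then Theorem \ref{approx}(a) gives
\[
\limsup_{n\to\infty}\|R^n_0g-R_0g\|_\mu\le\bigl(\Phi-(R_\lambda f,f)_\mu\bigr)^{1/2}+\|R_\lambda g-R_0g\|_\mu .
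\]
The right-hand side tends to $0$ as $\lambda\downarrow0$, and the functions $g$ are total in $L^2(\mu)$.
\end{proof}

Now assume \eqref{L}. For $\phi\in\calC_{01}$ and $\beta>0$ set
\[
\phi^\beta:=\beta G_\beta\phi,\qquad\phi^\beta_n:=\beta G^n_\beta\phi,\qquad d^\beta_n:=\beta(\phi^\beta_n-\phi^\beta).
\]
Then $\|d^\beta_n\|\to0$ as $n\to\infty$, and $\E[\phi-\phi^\beta]\to0$ as $\beta\to\infty$.
The identity $\E^n(v,\phi^\beta_n)=\beta(v,\phi-\phi^\beta_n)$ and its analogue for $\E$ show that $\E^n[\phi^\beta_n]\to\E[\phi^\beta]$ and
\begin{equation}\label{defect}
\E(v,\phi^\beta)-\E^n(v,\phi^\beta_n)=(v,d^\beta_n)\qquad(v\in\D^n).
\end{equation}

\begin{lem}\label{crit}
Assume \eqref{L} and {\rm(T.2)}. Suppose that
\begin{equation}\label{nodefect}
\liminf_{\beta\to\infty}\ \limsup_{n\to\infty}\ (u_n,d^\beta_n)\le0
\end{equation}
for all $\phi\in\calC_{01}$ and all $u_n\in\calC^n_{01}$ with $\sup_nQ^n[u_n]<\infty$. Then $\cE^n\to\cE$.
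\end{lem}

\begin{proof}
Let $\delta>0$. Choose $u_n\in\calC^n_{01}$ with $F^n_0(u_n)\ge(\Phi^n-1/n)^+$ and $\phi\in\calC_{01}$ with $F_0(\phi)\ge(\Phi-\delta)^+$.
Then $Q^n[u_n]$, $Q[u_n]$ and $Q[\phi]$ are bounded by $M:=2c\int f\,d\mu$.
From $\E^n[u_n-\phi^\beta_n]+\|u_n-\phi\|^2_\mu\ge0$ and \eqref{defect} we get
\begin{align*}
F^n_0(u_n)\le{}&2\bigl((f,u_n)_\mu-Q(\phi,u_n)\bigr)+2\E(u_n,\phi-\phi^\beta)\\
&+2(u_n,d^\beta_n)+\E^n[\phi^\beta_n]+\|\phi\|_\mu^2 .
\end{align*}
By \eqref{almost} the first term is at most $2\sqrt{M\delta}$.
Letting $n\to\infty$ and then $\beta\to\infty$ yields $\limsup\Phi^n\le2\sqrt{M\delta}+Q[\phi]$.
Again by \eqref{almost},
\[
Q[\phi]=F_0(\phi)+2\bigl(Q[\phi]-(f,\phi)_\mu\bigr)\le\Phi+2\sqrt{M\delta}.
\]
As $\delta$ was arbitrary, Lemma \ref{scalar} applies.
\end{proof}

\begin{prop}\label{suff}
Assume {\rm(T.2)}. Then $\cE^n\to\cE$ in each of the following cases.

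{\rm(a)} Condition \eqref{L} holds and $k=0$.

{\rm(b)} Conditions \eqref{A1} and {\rm(C.1)} hold, or conditions \eqref{L} and {\rm(C.2)} hold.

{\rm(c)} Condition {\rm(T.1)} holds, and $\E$ is recurrent or $m(X)<\infty$.
\end{prop}

\begin{proof}
In cases (a) and (b) we verify \eqref{nodefect}. Write $d_n:=d^\beta_n$.
The Markov property gives $\phi^\beta_n\ge0$ and $\int\phi^\beta_n\,dm\le\int\phi\,dm$.
Since $d_n^-\le\beta\phi^\beta\in L^1(m)$, dominated convergence shows that
\begin{equation}\label{mass}
\int d_n^-\,dm\to0,\qquad\limsup_{n\to\infty}\int d_n^+\,dm\le\beta\int(\phi-\phi^\beta)\,dm .
\end{equation}

(a) Let $\chi$ be a cut-off function for $\supp\phi$. By \eqref{mass},
\[
\limsup_{n\to\infty}(u_n,d_n)\le\beta\int(\phi-\phi^\beta)\,dm\le\beta(\chi,\phi-\phi^\beta)=\E(\chi,\phi^\beta).
\]
The last term tends to $\E(\chi,\phi)$ as $\beta\to\infty$. Now \eqref{nodefect} follows from \eqref{kill}.

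(b) Let $\eta,\eps>0$. The sets $A_n:=\{u_n>\eta\}$ satisfy $\capa_\mu(A_n)\le\eta^{-2}Q[u_n]$, which is bounded.
By (C.1) there are sets $B_n$ with $\sup_nm(B_n)<\infty$ and functions $w_n\in\D$ such that
\[
0\le w_n\le1,\qquad\E[w_n]\le\eps,\qquad u_n\le\eta+w_n+1_{B_n}\quad m\text{-a.e.}
\]
Therefore
\[
(u_n,d_n)\le(u_n,d_n^+)\le\eta\int d_n^+\,dm+(w_n,d_n)+\int d_n^-\,dm+m(B_n)^{1/2}\|d_n\| .
\]
Under (C.2) we can take $w_n=0$. Under \eqref{A1} we estimate $(w_n,d_n)$ by means of \eqref{defect}. In both cases
\[
\limsup_{n\to\infty}(u_n,d_n)\le\eta\beta\int\phi\,dm+(1+\sqrt c\,)\bigl(\eps\,\E[\phi^\beta]\bigr)^{1/2}.
\]
It remains to let $\eta,\eps\downarrow0$ for fixed $\beta$.

(c) We use Lemma \ref{scalar} and Theorem \ref{approx}(a).
If $m(X)<\infty$, then $\Phi^n\le(R^n_\lambda f,f)_\mu+\lambda m(X)$ for all $\lambda>0$, which suffices.
Otherwise $\E$ is recurrent. Let $\chi\in\D$ with $0\le\chi\le1$, and let $0\le\chi_n\le1$ be a recovery sequence for $\chi$.
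For $u\in\calC^n_{01}$ we have $0\le u-u\wedge\chi_n\le1-\chi_n$, so \eqref{lattice} gives
\[
F^n_0(u)\le F^n_\lambda(u\wedge\chi_n)+\E^n_\lambda[\chi_n]+2\int f(1-\chi_n)\,d\mu .
\]
We take the supremum over $u$, let $n\to\infty$ using (T.1), and let $\lambda\downarrow0$.
The result is $\limsup\Phi^n\le\Phi+\E[\chi]+2\int f(1-\chi)\,d\mu$.
Lemma \ref{weak}(b) completes the proof.
\end{proof}

The next two propositions show that the conditions in Theorem \ref{main} are necessary.

\begin{prop}\label{nec}
Let $\E$ be irreducible, $\mu\ne0$ and $k\neq0$, and suppose that {\rm(C.2)} fails.
Then there are regular Dirichlet forms $\E^n$ with domain $\D$ and numbers $\theta_n\to0$ such that
\begin{equation}\label{normconv}
\E^n\ge\tfrac12\E,\qquad|\E^n[u]-\E[u]|\le\theta_n\E_1[u]\quad(u\in\D),
\end{equation}
and $\liminf\Phi^n>\Phi$.
If {\rm(C.1)} fails, then \eqref{A1} can be achieved in addition.
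\end{prop}

\begin{proof}
(i) We first find $M,b>0$, functions $e_n\in\D_\mu$ and positive measures $\sigma_n=s_nm$ such that
\begin{equation}\label{data}
\begin{gathered}
0\le e_n\le1,\qquad Q[e_n]<M,\\
\|s_n\|_\infty\to0,\qquad\sigma_n(X)\le1,\qquad\int e_n\,d\sigma_n\ge b .
\end{gathered}
\end{equation}
If (C.2) fails, there are sets $A_n$ with $\capa_\mu(A_n)<M$ and $m(A_n)\ge n$.
We choose $e_n$ with $e_n=1$ $m$-a.e.\ on $A_n$, and we put $s_n:=1_{A_n}/m(A_n)$ and $b:=1$.

If (C.1) fails, we make a different choice.
There are $M,\eps>0$ and sets $A_n$ with $\capa_\mu(A_n)<M$ such that $\capa(A_n\setminus B)\ge\eps$ whenever $m(B)\le4Mn$.
Choose $e_n$ as before and fix $n$.
For $\alpha>0$ let $v_\alpha\in\D$ minimize
\[
I_\alpha(v):=\E_\alpha[v]+\frac1n\int_{A_n}(1-v)^2\,dm .
\]
By Lemma \ref{res}(b), applied to the measure $\frac1n1_{A_n}m$ and the function $1$, we have $0\le v_\alpha\le1$, and $v_\alpha$ increases as $\alpha\downarrow0$.
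Moreover, $v_\alpha$ is the $\alpha$-potential of $r_\alpha m$, where $r_\alpha:=\frac1n1_{A_n}(1-v_\alpha)$.
Hence, for small $\alpha$,
\[
\int r_\alpha\,dm=\int r_\alpha v_\alpha\,dm+\int r_\alpha(1-v_\alpha)\,dm=I_\alpha(v_\alpha)\le\E_\alpha[e_n]\le M .
\]
In particular $B:=A_n\cap\{v_\alpha\le\frac12\}$ satisfies $m(B)\le4Mn$, and so
\[
\eps\le\capa(A_n\setminus B)\le4\E[v_\alpha]\le4\int r_\alpha\,dm .
\]
Thus $s_n:=M^{-1}\lim_{\alpha\downarrow0}r_\alpha$ satisfies \eqref{data} with $b:=\eps/(4M)$.
Since $Ms_n\le r_\alpha$ for all $\alpha>0$, inequality \eqref{SV} yields
\begin{equation}\label{upper}
\int u^2\,d\sigma_n\le M^{-1}\E[u]\qquad(u\in\D).
\end{equation}

(ii) Choose a measure $\kappa\ne0$ with $\kappa\le k/2$ and $\kappa(X)\le1$. For $u\in\D$ define
\begin{align}
\E^n[u]&:=\E[u]-\sigma_n(X)\int u^2\,d\kappa+\iint(u(x)-u(y))^2\,\kappa(dx)\,\sigma_n(dy)\label{first}\\
&\phantom{:}=\E[u]-2\int u\,d\kappa\int u\,d\sigma_n+\kappa(X)\int u^2\,d\sigma_n .\label{second}
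\end{align}
We have $\int u^2\,d\kappa\le\frac12\E[u]$.
So \eqref{first} gives $\E^n\ge\frac12\E$, and \eqref{second} gives the second part of \eqref{normconv} with $\theta_n:=\|s_n\|_\infty^{1/2}+\|s_n\|_\infty$.
Hence $\E^n$ is closed and has $\calC$ as a core.
By \eqref{BD} and \eqref{first}, the unit contraction operates on this core, so $\E^n$ is a regular Dirichlet form.
If \eqref{upper} holds, then $\E^n\le(1+M^{-1/2})^2\E$, which gives \eqref{A1}.

(iii) By Lemma \ref{res}(b) and (c), we have $\int h_\lambda\,d\kappa\ge a:=\int h_1\,d\kappa>0$ for $0<\lambda\le1$.
The number $\delta_\lambda:=\Phi-F_0(h_\lambda)$ tends to $0$ as $\lambda\downarrow0$, because $F_0(h_\lambda)\ge(R_\lambda f,f)_\mu$.
Let $t>0$ and $u:=h_\lambda+te_n$. Then \eqref{almost}, \eqref{data} and \eqref{second} give
\begin{align*}
F_0(u)&\ge\Phi-\delta_\lambda-2t\sqrt{M\delta_\lambda}-Mt^2,\\
F^n_0(u)-F_0(u)&\ge2abt-2\|s_n\|_\infty\|h_\lambda\|^2-2t^2 .
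\end{align*}
Letting $n\to\infty$ and then $\lambda\downarrow0$, we arrive at $\liminf\Phi^n\ge\Phi+2abt-(M+2)t^2$.
For small $t$ this exceeds $\Phi$.
\end{proof}

\begin{prop}\label{nec2}
Let $\E$ be transient, $m(X)=\infty$ and $0<\mu(X)<\infty$.
Then there are regular Dirichlet forms $\E^n\to\E$ with domain $\D$ which satisfy {\rm(T.1)} and whose traces do not converge to $\cE$.
\end{prop}

\begin{proof}
By \cite[Theorem 2.2.4]{FOT}, $\mu$ is carried by countably many sets such that its restriction to each of them has a bounded $1$-potential.
In view of \eqref{SV}, a weighted sum of these restrictions is a finite measure $\mu'$, equivalent to $\mu$, with $\|u\|^2_{\mu'}\le\E_1[u]$ on $\D$.
Put $\nu:=m+\mu'$ and consider the Deny--Yosida approximations
\[
p_n[v]:=\min_{w\in\D}\bigl(\E[w]+n\|v-w\|_\nu^2\bigr)\qquad(v\in L^2(\nu)).
\]
These are quadratic forms on which normal contractions operate, and $p_n\le n\|\cdot\|_\nu^2$ and $p_n\le\E$.

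Let $(K_n)$ be an increasing sequence of compact sets whose interiors cover $X$.
Choose compact sets $A_n$ with $m(A_n)>n^2\nu(K_n)$, cut-off functions $\chi_n$ for $K_n\cup A_n$, and $\eps_n\in(0,1/n]$ with $\eps_n\E[\chi_n]\le1/n$.
For $u\in\D$ define
\[
q_n[u]:=\frac1{m(A_n)}\int_{A_n}p_n\bigl[1_{K_n}(u-u(y))\bigr]\,m(dy),\qquad\E^n:=q_n+\eps_n\E .
\]
Normal contractions operate on $q_n$, and the triangle inequality gives
\begin{equation}\label{qp}
\bigl|q_n[u]^{1/2}-p_n[1_{K_n}u]^{1/2}\bigr|\le\Bigl(\frac{n\,\nu(K_n)}{m(A_n)}\Bigr)^{1/2}\|u\|\le n^{-1/2}\|u\| .
\end{equation}
So for each $n$ the forms $\E^n_1$ and $\E_1$ are equivalent.
Thus $\E^n$ is a regular Dirichlet form for which $\mu$ is admissible.

Let $u_n\to u$ weakly in $L^2(m)$ with $\E^n[u_n]$ bounded, possibly along a subsequence.
Let $w_n$ be the minimizer for $p_n[1_{K_n}u_n]$.
By \eqref{qp} we have $\|1_{K_n}u_n-w_n\|_\nu\to0$ and $\E[w_n]\le\E^n[u_n]+o(1)$.
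Hence $w_n\to u$ weakly in $\D$, which proves (M1).
It also follows that $1_{K_n}u_n\to u$ weakly in $L^2(\mu')$.
For uniformly bounded $(u_n)$ this is the conclusion of (T.1), because $\mu'$ and $\mu$ are equivalent.
For $\phi\in\calC$, estimate \eqref{qp} gives $\limsup\E^n[\phi]\le\E[\phi]$, and (M2) follows by density.

Finally take $f=1$. Since $q_n[\chi_n]=0$, we have
\[
\Phi^n\ge F^n_0(\chi_n)\ge\mu(X)-1/n-\mu(X\setminus K_n)\to\mu(X).
\]
On the other hand, $\Phi<\mu(X)$ by Lemma \ref{weak}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Sufficiency follows from Propositions \ref{auto} and \ref{suff}.
Property \eqref{normconv} implies Mosco convergence with constant recovery sequences, and hence (T.2).
So Proposition \ref{nec} gives necessity in (a) and (b).
An irreducible form is either recurrent or transient \cite[Lemma 1.6.4]{FOT}, so Proposition \ref{nec2} gives necessity in (c).
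\end{proof}

\begin{rk}
{\rm(a)} Property \eqref{normconv} implies $\E_1[G^n_1u-G_1u]\to0$.
Hence, if \eqref{A2} holds, the sequences in Proposition \ref{nec} satisfy \eqref{A3}.
The condition in Theorem \ref{main}(a) is therefore necessary and sufficient also within the class of sequences considered in \cite{BBST}.

{\rm(b)} Without irreducibility, the three conditions in Theorem \ref{main} characterize convergence for \emph{all} finite admissible $\mu$.
Indeed, Proposition \ref{nec} uses irreducibility only to get $a>0$, and this is clear for $\mu:=\kappa$.
Proposition \ref{nec2} uses transience only to get $\Phi<\mu(X)$.
By \cite[Theorem 1.6.3]{FOT} this holds for every non-recurrent form if $\mu$ is equivalent to $m$.
\end{rk}

\section{Some special situations with arbitrary measures}
\label{sec:special}

We now give two situations in which nothing has to be assumed about the admissible measure $\mu$.
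The second one excludes long jumps:
\begin{equation}\label{N}
\inf_{K'\text{ compact}}\ \limsup_{n\to\infty}\ j^n\bigl(K\times(X\setminus K')\bigr)=0\quad\text{for all compact }K\subseteq X.\tag{N}
\end{equation}
Condition \eqref{N} holds if all $\E^n$ are local, whatever their killing measures are.

\begin{theo}\label{special}
Assume \eqref{A1}, and suppose that $\E$ is strongly local or that \eqref{N} holds.
Then $\cE^n_\lambda\to\cE_\lambda$ for every admissible $\mu$ and every $\lambda\ge0$.
\end{theo}

We work with the energy measures of $\E$; see \cite[Sections 3.2 and 5.3]{FOT} and \cite[Section 4.3]{CF}.
For $u\in\calC$ put
\[
\Gamma(u):=\Gamma^{(c)}(u)+\int_{y\in X}(u(x)-u(y))^2\,j(dx,dy)+u^2k ,
\]
where $\Gamma^{(c)}(u)$ is the energy measure of $\E^{(c)}$, normalized so that $\Gamma(u)(X)=\E[u]$.
This measure is admissible.
The Leibniz rule for $\Gamma^{(c)}$ and the symmetry of $j$ give
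\begin{equation}\label{leibniz}
\E[u\psi]\le2\int\psi^2\,d\Gamma(u)+2\int u^2\,d\Gamma(\psi)\qquad(u,\psi\in\calC).
\end{equation}
Part (ii) of the next proof is a version of De Giorgi's averaging over layers, cf.\ \cite[Chapter 19]{DM}.

\begin{lem}\label{local}
Under the assumptions of Theorem \ref{special}, let $\phi\in\calC_{01}$ and $\eps>0$.
Then there are functions $a_n\in\calC_{01}$, supported in a common compact set, such that $a_n\to\phi$ in $L^2(m)$ and $\limsup\E^n[a_n]\le\E[\phi]+\eps$.
\end{lem}

\begin{proof}
Let $\phi_n\in\calC_{01}$ be a recovery sequence for $\phi$, and let $N\in\N$.
Proposition \ref{auto}(a) and Lemma \ref{strong}, applied to the measure $\Gamma(\psi)$, show that
\begin{equation}\label{gammaconv}
\int(\phi_n-\phi)^2\,d\Gamma(\psi)\to0\qquad(\psi\in\calC).
\end{equation}

(i) Let $\E$ be strongly local.
Put $T_i(t):=(t-\frac{i-1}N)^+\wedge\frac1N$ for $1\le i\le N$, and let $u\in\calC_{01}$.
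The chain rule gives $\Gamma(u)=\sum_i\Gamma(T_iu)$.
Moreover, $\E^n(T_iu,T_lu)\ge0$, since $T_iu-T_lu$ is a normal contraction of $T_iu+T_lu$.
Thus
\[
\sum_i\E^n[T_i\phi_n]\le\E^n[\phi_n]\to\E[\phi]=\sum_i\E[T_i\phi].
\]
By (M1), each $(T_i\phi_n)_n$ is a recovery sequence for $T_i\phi$.

Let $\chi$ be a cut-off function for $\supp\phi$, fix $i$, and put $t_n:=(T_i\phi_n-\chi/N)^+$.
Then $t_n\to0$ in $L^2(m)$ with bounded energy.
Applying (M1) to $T_i\phi_n+st_n$ for small $s$ of either sign, we find $\E^n(T_i\phi_n,t_n)\to0$.
Since $\E^n[t_n]\le\E^n(T_i\phi_n-\chi/N,t_n)$, it follows that $\limsup\E^n[t_n]\le c\,\E[\chi]/N^2$.
On the open set $U:=X\setminus\supp\chi$ we have $t_n=T_i\phi_n$, so $\Gamma(T_i\phi_n)(U)\le\E[t_n]$.
Summing over $i$ gives $\limsup\Gamma(\phi_n)(U)\le c^2\E[\chi]/N$.
As $N$ was arbitrary, $\Gamma(\phi_n)(U)\to0$.

Let $\chi'$ be a cut-off function for $\supp\chi$. The Leibniz rule and \eqref{gammaconv} yield
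\[
\E[(1-\chi')\phi_n]\le2\Gamma(\phi_n)(U)+2\int\phi_n^2\,d\Gamma(\chi')\to2\int\phi^2\,d\Gamma(\chi')=0 .
\]
By \eqref{A1}, the functions $a_n:=\chi'\phi_n$ form a recovery sequence for $\phi$.

(ii) Assume \eqref{N}.
Choose a cut-off function $\chi_1$ for $\supp\phi$ and, successively, cut-off functions $\chi_{i+1}$ for $\supp\chi_i$ with
\[
\limsup_{n\to\infty}j^n\bigl(\supp\chi_i\times\{\chi_{i+1}<1\}\bigr)\le1/N .
\]
The functions $\psi_i:=\chi_{2i}-\chi_{2i-1}$, $1\le i\le N$, satisfy $\sum_i\psi_i^2\le1$ and $\phi\psi_i=0$.
By \eqref{leibniz} and \eqref{gammaconv},
\[
\limsup_{n\to\infty}\sum_{i=1}^N\E[\phi_n\psi_i]\le2\limsup_{n\to\infty}\E[\phi_n-\phi]\le8c\,\E[\phi].
\]
So there are indices $i=i(n)\le N$ with $\limsup\E^n[\phi_n\psi_i]\le8c^2\E[\phi]/N$.
Put $a_n:=\chi_{2i-1}\phi_n$ and $b_n:=(1-\chi_{2i})\phi_n$.
Then $\supp a_n\subseteq\supp\chi_{2N}$ and $|a_n-\phi|\le|\phi_n-\phi|$.
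The supports of $a_n$ and $b_n$ are disjoint, so
\[
\E^n(a_n,b_n)=-2\iint a_n(x)b_n(y)\,j^n(dx,dy)\ge-2/N-o(1).
\]
Since $a_n+b_n=\phi_n-\phi_n\psi_i$, we obtain
\[
\limsup_{n\to\infty}\E^n[a_n]\le\bigl(1+c\sqrt{8/N}\,\bigr)^2\E[\phi]+4/N .
\]
It remains to choose $N$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{special}]
By Lemma \ref{strong}, the functions $a_n$ from Lemma \ref{local} converge to $\phi$ in $L^2(\mu)$.
A diagonal argument gives (T.2), and Theorem \ref{approx}(a) settles the case $\lambda>0$.
If $\E$ is strongly local, the case $\lambda=0$ follows from Proposition \ref{suff}(a).

Now assume \eqref{N}, and let $\phi$ and $(u_n)$ be as in Lemma \ref{crit}.
Given $\eps>0$, take $(a_n)$ from Lemma \ref{local} and a compact set $K$ which contains the supports of $\phi$ and of all $a_n$.
Choose a compact neighbourhood $K'$ of $K$ with $\limsup j^n(K\times(X\setminus K'))\le\eps$.
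Among the functions in $\calC_{01}$ which equal $1$ on $K'$, pick $w$ such that $\E[w]$ exceeds the infimum by at most $1$.
As $u_n\vee w$ is a competitor, \eqref{lattice} gives $\E[u_n\wedge w]\le\E[u_n]+1$.
Hence $y_n:=u_n-u_n\wedge w\in\calC_{01}$ vanishes on $K'$, and $\E[y_n]$ and $\E^n[y_n]$ are bounded by a constant $M$ which does not depend on $\eps$.

We have $(u_n\wedge w,d^\beta_n)\to0$, because $\|u_n\wedge w\|\le\|w\|$.
Furthermore $\E(y_n,\phi)\le0$ and $\E^n(y_n,a_n)\ge-2\eps-o(1)$.
From $\E^n(a_n,\phi^\beta_n)=\beta(a_n,\phi-\phi^\beta_n)\to\E(\phi,\phi^\beta)$ we get
$\limsup\E^n[a_n-\phi^\beta_n]\le\E[\phi-\phi^\beta]+\eps$.
Using \eqref{defect} with $v=y_n$, we conclude that
\[
\limsup_{n\to\infty}(u_n,d^\beta_n)\le2\eps+2M^{1/2}\bigl(\E[\phi-\phi^\beta]+\eps\bigr)^{1/2}.
\]
Letting $\eps\downarrow0$ and $\beta\to\infty$ gives \eqref{nodefect}.
\end{proof}

\section{Examples}
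\label{sec:ex}

We begin with an explicit sequence which satisfies \eqref{A1}--\eqref{A3} and whose traces do not converge to the trace of the limit.

\begin{exa}
Let $X:=\{0,1,2,\dots\}$, $m(\{x\}):=x+1$ and $\mu:=\delta_0$. On $\D:=L^2(m)$ define
\[
\E^n[u]:=\sum_xu(x)^2+(u(0)-u(n))^2,\qquad\E[u]:=\sum_xu(x)^2+u(0)^2 .
\]
Since $u(n)^2\le\|u\|^2/(n+1)$, the associated bounded operators converge in norm, and \eqref{A1}--\eqref{A3} hold.
Minimizing over $u(n)$ with $u(0)=t$ gives, for $\lambda\ge0$,
\[
\cE^n_\lambda[t]=\Bigl(2+\lambda-\frac1{2+\lambda(n+1)}\Bigr)t^2,\qquad\cE_\lambda[t]=(2+\lambda)t^2 .
\]
Thus $\cE^n[t]=\frac32t^2$ for all $n$, whereas $\cE[t]=2t^2$.
Every form $\gamma t^2$ with $\frac32\le\gamma\le2$ is the limit of some diagonal sequence $\cE^n_{\lambda_n}$ with $\lambda_n\downarrow0$.
\end{exa}

Next we evaluate the capacitary conditions for Schr\"odinger forms.

\begin{exa}
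Let $m$ be Lebesgue measure on $\R^d$, let $\mu\ne0$ be finite and admissible, and put
\[
\D:=H^1(\R^d),\qquad\E[u]:=\int\bigl(|\nabla u|^2+Vu^2\bigr)\,dm,\qquad V(x):=(1+|x|)^{-\gamma},
\]
where $\gamma\ge0$. Here $k=Vm\ne0$.
We claim that (C.1) fails if and only if $d\le2$ and $0<\gamma\le d$, and that (C.2) fails if and only if $d\le2$ and $\gamma>0$.

For $\gamma=0$ condition (C.2) is obvious, and for $d\ge3$ it follows from Sobolev's inequality.

Let $d\le2$ and $0<\gamma\le d$.
For $R\ge1$ let $A$ be a ball of radius $r:=R^{\gamma/d}$ whose centre has norm $3R$.
A cut-off at scale $r$ gives $\capa(A)\le C(r^{d-2}+r^dR^{-\gamma})\le2C$.
However, $\capa(A\setminus B)\ge(5R)^{-\gamma}(m(A)-m(B))$.
For bounded $m(B)$ this tends, as $R\to\infty$, to $5^{-\gamma}$ times the volume of the unit ball.
So (C.1) fails.

Finally let $d\le2$ and $\gamma>d$.
Every compact set has cut-off functions with arbitrarily small Dirichlet integral.
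Hence $\capa(A)\le\int V\,dm<\infty$ for all bounded $A$, and (C.2) fails.
Given $\eps>0$, choose $\chi\in\calC_{01}$ with $\int(|\nabla\chi|^2+V(1-\chi)^2)\,dm<\eps$.
Testing with $\chi'-\chi$, where $\chi'$ is a cut-off function for $\overline A\cup\supp\chi$, shows that $\capa(A\setminus\supp\chi)<\eps$ for all bounded $A$.
So (C.1) holds.
\end{exa}

The last example shows that (T.2) cannot be omitted for infinite $\mu$, even if \eqref{A1} and \eqref{A2} hold and $k=0$.

\begin{exa}\label{Z3}
Let $X:=\Z^3$, and let $m$ be a finite measure with full support.
Let $\E$ be the closure of the form $\sum_{\{x,y\}}(u(x)-u(y))^2$ on finitely supported functions, where the sum runs over the edges of the lattice.
Put $z_n:=(4^n,0,0)$ and $\mu:=\sum_n\delta_{z_n}$.
The Green function is bounded by $C(1+|x-y|)^{-1}$.
Hence $\|u\|_\infty^2\le C\,\E[u]$, and \eqref{A2} follows by applying \eqref{SV} to the partial sums of $\mu$.

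Define $\E^n$ in the same way, after deleting the six edges at $z_n$ and adding the edge $\{0,z_n\}$.
Then $\E^n\le C\,\E$.
Conversely, let $u'$ arise from $u$ by replacing $u(z_n)$ with the value at a neighbour of $z_n$.
These neighbours are joined by short paths which avoid $z_n$, so $\E[u']\le C\,\E^n[u]$.
This controls $\|u'\|_\infty$ and, through the new edge, also $u(z_n)$.
Thus \eqref{A1} holds.

Condition (M1) follows from \eqref{A1} and Fatou's lemma.
For finitely supported $\phi$, the functions $\phi+\phi(0)1_{\{z_n\}}$ form a recovery sequence.
So $\E^n\to\E$.
Now let $u_n\to\phi:=1_{\{0\}}$ in $L^2(m)$ and in $L^2(\mu)$.
Then $u_n(0)-u_n(z_n)\to1$, whence $\liminf\E^n[u_n]\ge\E[\phi]+1$.
Therefore (T.2) fails, and by Theorem \ref{approx}(b) there is no $\lambda>0$ with $\cE^n_\lambda\to\cE_\lambda$.
\end{exa}

\begin{rk}
By Theorem \ref{special} and Example \ref{Z3}, condition \eqref{A1} implies (T.2) for all $\mu$ if the limit is strongly local, but not for every limit without killing.
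We do not have a characterization of the limit forms with this property.
\end{rk}

\end{document}
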